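\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\med}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lim}{\mathop{\mathrm{Lim}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The high temperature region of the Viana-Bray model with biased couplings and external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the infinite volume free energy of the Viana-Bray diluted spin glass, for any bounded coupling distribution and any square integrable random field, under the sole condition $2\alpha E\tanh^2(\beta J)\le1$. It is given by the largest value of the replica symmetric functional on the solutions of the cavity equation. Guerra and Toninelli treated this region for symmetric couplings and zero field, where the solution is trivial. In general the region contains a frustrated ferromagnetic phase, whose onset and critical amplitude we determine. When the inequality is strict and $2\alpha|E\tanh(\beta J)|<1$, we also show that the finite size correction to the free energy and the variance of every multi-overlap are $O(1/N)$.
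\end{abstract}

\section{Introduction}

In a spin glass on a sparse random graph each spin has finitely many neighbors, and the order parameter is a probability distribution even when replica symmetry holds. The basic example is the Viana-Bray model. Its predicted phase diagram \cite{VB,KS,CKR} is organized by two numbers,
$$
\lambda_1=2\alpha E\tanh(\beta J),\qquad \lambda_2=2\alpha E\tanh^2(\beta J),
$$
where $2\alpha$ is the mean degree and $J$ is a coupling. In zero field, the paramagnet should give way to a ferromagnet at $\lambda_1=1$ and to a spin glass at $\lambda_2=1$. For symmetric couplings and zero field, Guerra and Toninelli \cite{GT} proved that the free energy is annealed up to $O(1/N)$ if $\lambda_2<1$, and is not annealed if $\lambda_2>1$. They left open the case of a magnetic field, where the order parameter is never trivial.

Sharp thresholds are now known for many models with a trivial order parameter \cite{CEJKK}. Without this simplification, the general results are those of Talagrand \cite[Chapter 6]{T} and of Biswas, Chen and Sen \cite{BCS}. For $|J|=1$ and a constant field $h$, the latter require $2\alpha\min(1,6\beta e^{4\beta(1+|h|)})\le1$. At large connectivity this means $\beta=O(1/\alpha)$, whereas $\lambda_2\le1$ allows $\beta$ of order $\alpha^{-1/2}$. More is known without frustration. Dembo and Montanari \cite{DM} solved the ferromagnet through correlation inequalities, and Gheissari, Perkins and Yap \cite{GPY} solved it at fixed magnetization on random regular graphs, up to the reconstruction threshold. Very recently the M\'ezard-Parisi formula has been proved \cite{OAI,P26}. It is an infimum over all levels of replica symmetry breaking, and does not by itself say where replica symmetry holds. Moreover, its upper bound \cite{FL,PT} needs a sign condition which fails whenever $\lambda_1>0$.

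Here we remove both the symmetry and the zero field assumptions of \cite{GT}, without shrinking the region. For every $\lambda_2\le1$ we prove that
$$
\lim_{N\to\infty}\frac1NE\ln Z_N=\max\{F_{RS}(\pi):\ \pi\mbox{ solves the cavity equation}\},
$$
and we find the free energy at each value of the magnetization. The constant $1$ cannot be increased. To our knowledge the formula is new in this range even for symmetric couplings in a constant field. For fully connected models with a ferromagnetic term, a related maximum principle is due to Chen \cite{C}.

Two observations drive the proof. First, the cavity equation is a contraction in a conformally invariant metric, except in the direction of the magnetization. Second, the contraction of the symmetrized relative entropy, used on trees by Formentin and K\"ulske \cite{FK}, can be run on the random graph itself. This requires stochastic stability \cite{AC}, which we enforce by a small Poisson perturbation in the manner of Panchenko \cite{P13}.

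Section 2 fixes the notation, and Section 3 studies the cavity equation. Sections 4 and 5 treat the region $|\lambda_1|,\lambda_2<1$, with errors of order $1/N$. The general formula is proved in Section 6 and applied to the ferromagnetic transition in Section 7. Open problems are listed in Section 8.

\section{Definition of the model}

For $\sigma\in\{-1,1\}^N$, let
$$
H_N(\sigma)=-\sum_{\mu=1}^{\xi_{\alpha N}}J_\mu\sigma_{i_\mu}\sigma_{j_\mu}-\sum_{i=1}^Nh_i\sigma_i .
$$
The symbol $\xi_a$ always denotes a Poisson variable of mean $a$. The sites $i_\mu,j_\mu$ are uniform, the $J_\mu$ are copies of $J$, the $h_i$ are copies of $h$, and all these variables are independent. From now on {\em $\beta$ is absorbed into $J$ and $h$}. Our only assumptions are
$$
|J|\le\bar J<\infty,\qquad Eh^2<\infty .
$$
Put $\theta=\tanh J$, $\bar\theta=\tanh\bar J<1$ and $\lambda_k=2\alpha E\theta^k$, so that $|\lambda_k|\le\bar\theta^{k-2}\lambda_2$ for $k\ge2$.

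Let $Z_N=\sum_\sigma e^{-H_N(\sigma)}$ and $A_N=N^{-1}E\ln Z_N$. We write $\omega$ for the Gibbs state, $\Omega$ for its product over replicas, and $\med{\cdot}=E\,\Omega(\cdot)$. The local magnetizations, centered spins and multi-overlaps are
$$
m_i=\omega(\sigma_i),\qquad \dot\sigma_i=\sigma_i-m_i,\qquad
q_{1\ldots n}=\frac1N\sum_i\sigma_i^{(1)}\cdots\sigma_i^{(n)} .
$$
In particular $q_1$ is the magnetization. We use three standard tools.

{\em Poisson identities.} For a Poisson process $\Pi$ with finite intensity $\nu$,
\begin{equation}\label{mecke}
E\sum_{x\in\Pi}F(x,\Pi)=\int EF(x,\Pi+x)\,d\nu(x).
\end{equation}
If $\nu$ is affine in $t$, then $\frac d{dt}EF(\Pi)=\int E[F(\Pi+x)-F(\Pi)]\,d\dot\nu(x)$.

{\em Self-averaging.} Suppose that a function of the disorder changes by at most $C$ when a bond is added, and by at most $C(1+|h_i-h_i'|)$ when $h_i$ is replaced by $h_i'$. Then its variance is $O(N(1+Eh^2))$. This is the Efron-Stein inequality, applied to the fields and to the independent families of bonds carried by the pairs of sites.

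{\em Cavity decomposition.} Bonds with $i_\mu=j_\mu$ do not affect $\omega$, and we disregard them when speaking of the graph. Consider a system of connectivity $\alpha^+$ on the sites $0,1,\ldots,N$. The sites $1,\ldots,N$ form a {\em cavity system} of connectivity $\alpha=\alpha^+N/(N+1)$. Independently of it, site $0$ has $\xi=\xi_{2\alpha}$ bonds, with couplings $J_\ell$ and independent uniform endpoints $i_\ell$. In cavity computations, all parameters refer to $\alpha$.

\section{The replica symmetric equation}

Let $\pi$ be a law on $[-1,1]$, with moments $Q(\pi)=(Q_k(\pi))_{k\ge1}$, and let $c_1,c_2,\ldots$ be independent with law $\pi$. For $b\in\mathbb R$, let $T_b\pi$ be the law of
$$
\tanh\Bigl(h+b+\sum_{\ell=1}^{\xi_{2\alpha}}\tanh^{-1}(\theta_\ell c_\ell)\Bigr),
$$
and define
$$
F_{RS}(\pi;b)=\alpha E\ln\cosh J+E\ln\sum_{s=\pm1}e^{s(h+b)}\prod_{\ell=1}^{\xi_{2\alpha}}(1+s\theta_\ell c_\ell)-\alpha E\ln(1+\theta c_1c_2).
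$$
Both are jointly continuous in $(\pi,b,\alpha)$, for the weak topology. We omit $b$ when it is zero. The cavity equation is $T\pi=\pi$. We also need the {\em compensated equation}
\begin{equation}\label{comp}
\pi=T_{b-\lambda_1Q_1(\pi)}\,\pi .
\end{equation}
For a sequence $v$, set $\|v\|^2=\sum_{k\ge1}v_k^2/k$ and $(\Lambda v)_k=\lambda_kv_k$.

\begin{proposition}\label{contr}
(i) For any $\pi,\pi',b,b'$, with $v=Q(\pi')-Q(\pi)$,
\begin{equation}\label{key}
\|Q(T_{b'}\pi')-Q(T_b\pi)\|^2\le(b'-b+\lambda_1v_1)^2+\sum_{k\ge2}\lambda_k^2\,\frac{v_k^2}k .
\end{equation}
(ii) If $\lambda_2\le1$, Eq. (\ref{comp}) has exactly one solution $\pi_b$, which is continuous in $(b,\alpha)$. If also $|\lambda_1|\le1$, then $T$ has exactly one fixed point $\pi^*$.
\end{proposition}

{\em Proof.} Adding $\tanh^{-1}z$ to a field changes the magnetization $c$ into $\varphi_c(z)=(c+z)/(1+cz)$. For a law $\nu$ on $(-1,1)$, define a matrix $M=M(\nu)$ by
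$$
\int\varphi_c(z)^n\,d\nu(c)=Q_n(\nu)+\sum_{k\ge1}M_{nk}z^k,\qquad |z|<1,\quad n\ge1 .
$$
We claim that
\begin{equation}\label{M}
\|Mv\|\le\|v\| .
\end{equation}
The norm dual to $\|\cdot\|$ has square $\sum_nna_n^2$. For $\Psi(z)=\sum_na_nz^n$, this is the mean of $|\Psi'|^2$ over the unit disc. Each $\varphi_c$ is a conformal automorphism of the disc, so $\Psi\circ\varphi_c$ has the same norm as $\Psi$. The transpose of $M$ sends $\Psi$ to $\int\Psi\circ\varphi_c\,d\nu(c)$, up to a constant term. It is therefore a contraction, and (\ref{M}) follows.

Now interpolate linearly between $(\pi,b)$ and $(\pi',b')$, and let $\nu_t$ be the image of the interpolated law under the interpolated map. Differentiation with respect to the field and to the Poisson intensity gives
$$
\frac d{dt}Q_n(\nu_t)=M_{n1}(\nu_t)(b'-b)+\sum_{k\ge1}M_{nk}(\nu_t)\lambda_kv_k .
$$
Integrating and using (\ref{M}), we get (\ref{key}).

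In (ii), existence follows from Schauder's theorem. For two solutions of (\ref{comp}), the first term on the right of (\ref{key}) vanishes. For two fixed points of $T$, it is at most $v_1^2$. In both cases the left side is $\|v\|^2$ and the right side is finite. Since $\lambda_2\le1$ and $|\lambda_k|<1$ for $k\ge3$, we must have $v_k=0$ for all $k\ge3$. Thus $\pi$ and $\pi'$ agree off the origin, and hence everywhere. Continuity follows from uniqueness and compactness. \hfill$\Box$

\medskip
Until the end of Section 5 we work in the {\em weakly biased region}
\begin{equation}\label{weak}
|\lambda_1|<1,\qquad\lambda_2<1 .
\end{equation}
Fix the law of $J$, a connectivity $\alpha_0$ satisfying (\ref{weak}), and $\kappa<\infty$. Let $\mathcal C$ be the class of all models with $0\le\alpha\le\alpha_0$ and $Eh^2\le\kappa$. Constants $C$ may change from line to line, but are uniform on $\mathcal C$ and in $N$.

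Since the $\lambda_k$ decay geometrically, we can choose $\eta,\rho<1$ such that
$$
\rho^2>\bar\theta,\qquad|\lambda_k|\le\eta\rho^k\quad\mbox{for all }k\ge1 .
$$
Put $\|v\|_\rho^2=\sum_k\rho^{2k}v_k^2/k$. Then (\ref{M}) and (\ref{key}) give
\begin{equation}\label{eta}
\|M\Lambda v\|_\rho\le\eta\|v\|_\rho,\qquad
\|Q(T\pi')-Q(T\pi)\|_\rho\le\eta\|Q(\pi')-Q(\pi)\|_\rho .
\end{equation}
Changing $\alpha$ by $\delta$ changes $T\pi$ by $O(\delta)$ in total variation. By (\ref{eta}), $Q^*=Q(\pi^*)$ is therefore Lipschitz in $\alpha$ for $\|\cdot\|_\rho$. In particular, the cavity decomposition changes it by $O(1/N)$.

\section{Concentration of the Gibbs state}

The aim of this section is the following estimate.

\begin{proposition}\label{conc}
For every $\eps>0$ there is a constant $C$ such that, for each model in $\mathcal C$, outside an event of probability at most $C/N$,
$$
\omega\Bigl(\Bigl|\sum_ix_i\dot\sigma_i\Bigr|\ge\eps N\Bigr)\le Ce^{-N/C}\qquad\mbox{for all }x\in[-1,1]^N .
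$$
\end{proposition}

For $r\ge1$, let $B_r(i)$ be the set of sites at graph distance less than $r$ from $i$. Define $G_i^r(\sigma)$ by
$$
\tanh G_i^r=\omega\bigl(\sigma_i\,|\,\sigma_j,\ j\notin B_r(i)\bigr),
$$
and let $\tanh g_i^r$ be the magnetization of $i$ in the isolated subsystem $B_r(i)$. Both fields differ from $h_i$ by at most $\bar Jd_i$, where $d_i$ is the number of bonds at $i$. Write $u(g)=\tanh^{-1}(\theta\tanh g)$, and $u_\ell$ for the same function with $\theta_\ell$. In the cavity decomposition, the sites $i_\ell$ are at mutual distance greater than $2r$ with probability $1-o(1)$. In that case
\begin{equation}\label{rec}
G_0^{r+1}=h_0+\sum_\ell u_\ell(G^r_{i_\ell}),\qquad g_0^{r+1}=h_0+\sum_\ell u_\ell(g^r_{i_\ell}),
\end{equation}
where the fields on the right belong to the cavity system.

We will show that $G_i^r$ is close to $g_i^r$ for large $r$, even after a small tilt of the state. Let $\Phi$ be a function of the bonds, fields and spins, defined for systems of every size. Call it {\em regular} if it is invariant under relabelling of the sites, and changes by at most a constant $L$ when a spin is flipped or when a bond or an isolated site is added. Define
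$$
\tilde\omega(\sigma)\propto\omega(\sigma)\,e^{\gamma\Phi+W},\qquad
W=\sum_{s=\pm1}\sum_{\nu=1}^{\xi^s_p}sJ^s_\nu\sigma_{k^s_\nu},
$$
with new independent Poisson numbers, couplings and uniform sites. The functions $\Phi,G^r_i,g^r_i$ are always computed without the perturbation. Write $\tilde m_i=\tanh\tilde g_i=\tilde\omega(\sigma_i)$. In this section, $\Cov$ refers to $\tilde\omega$.

A sequence of such systems is {\em admissible} if $\Phi$ is fixed, $N\to\infty$, $\gamma\to0$ and $p/\sqrt N\to1$. The model may vary within $\mathcal C$. We denote by $\Lim$ the supremum of $\limsup$ over all admissible sequences, with all regular $\Phi$.

Removing site $0$ from an admissible sequence gives an admissible sequence. With probability $1-o(1)$, no term of $W$ involves site $0$. The perturbed state of the large system is then proportional to
\begin{equation}\label{cav}
\tilde\omega(\sigma)\exp\Bigl(\sigma_0\Bigl(h_0+\sum_\ell J_\ell\sigma_{i_\ell}\Bigr)+O\bigl(|\gamma|L(\xi+1)\bigr)\Bigr),
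\end{equation}
where $\tilde\omega$ is the perturbed cavity state.

\begin{lemma}\label{l1}
$\Lim E\,\tilde\omega\bigl((\tanh G_1^r-\tilde m_1)^2\bigr)\le C\eta^r$.
\end{lemma}

{\em Proof.} Define
$$
I_i^r=\frac12\sum_{s=\pm1}s\,\tilde\omega(G_i^r\,|\,\sigma_i=s)=\frac{\Cov(\sigma_i,G_i^r)}{1-\tilde m_i^2},\qquad|I_i^r|\le\bar Jd_i .
$$
Without the perturbation, $4I_i^r$ is the symmetrized relative entropy between the laws of the spins outside $B_r(i)$ given $\sigma_i=\pm1$. By (\ref{rec}) and (\ref{cav}),
$$
EI_0^{r+1}=\frac12\sum_ss\,E\sum_\ell\tilde\omega^{(s)}\bigl(u_\ell(G^r_{i_\ell})\bigr)+o(1),
$$
where $\tilde\omega^{(s)}$ is the perturbed cavity state tilted by $\exp(s\sum_\ell J_\ell\sigma_{i_\ell})$.

Fix $s$. By (\ref{mecke}), the sum over $\ell$ can be replaced by $2\alpha$ times the contribution of one extra independent bond $(J,i)$. The tilt then consists of this bond and of $\xi_{2\alpha}$ other terms. The latter have the same form as the terms of $W$ with sign $s$, and only increase their mean number by $2\alpha$. Poisson laws of means $p$ and $p+2\alpha$ are at total variation distance $O(p^{-1/2})$. Since $|u|\le\bar J$, these other terms can be dropped, and
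\begin{align}
EI_0^{r+1}&=\alpha E\sum_ss\,\frac{\tilde\omega\bigl((1+s\theta\sigma_i)u(G_i^r)\bigr)}{1+s\theta\tilde m_i}+o(1)\nonumber\\
&=2\alpha E\,\frac{\theta\,\Cov(\sigma_i,u(G_i^r))}{1-\theta^2\tilde m_i^2}+o(1).\label{I}
\end{align}

Define $\tilde G_i^r$ like $G_i^r$, but with $\tilde\omega$ in place of $\omega$. Unless $W$ involves a site of $B_r(i)$, the two fields differ by at most $|\gamma|L|B_r(i)|$. So $\sup_\sigma|\tilde G_i^r-G_i^r|\to0$ in probability. For every nondecreasing function $f$,
\begin{equation}\label{cheb}
\Cov(\sigma_i,f(\tilde G_i^r))=\Cov(\tanh\tilde G_i^r,f(\tilde G_i^r))\ge0 .
\end{equation}
Since $0\le\theta u'\le\theta^2$, we may take $f(g)=\theta^2g-\theta u(g)$, as well as $f(g)=g$. Using also $|\Cov(\sigma_i,F)|\le(1-\tilde m_i^2)\sup|F|$, we find that the fraction in (\ref{I}) is at most $\theta^2I_i^r+2\sup_\sigma|\tilde G_i^r-G_i^r|$. The fraction and $I_i^r$ are uniformly integrable, and $\theta$ is independent of $I_i^r$. Hence
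$$
EI_0^{r+1}\le\lambda_2EI_1^r+o(1),
$$
and $\Lim EI_1^r\le C\eta^r$ by induction on $r$. Finally, (\ref{cheb}) with $f(g)=g-\tanh g$ shows that the variance of $\tanh\tilde G_i^r$ is at most $I_i^r+\sup_\sigma|\tilde G_i^r-G_i^r|$. Its mean is $\tilde m_i$, so the lemma follows. \hfill$\Box$

\medskip
For fixed $k$ and $r$, the sites $2,\ldots,k$ lie outside $B_r(1)$ with probability $1-o(1)$. Then $\Cov(\sigma_1,F)=\Cov(\tanh\tilde G_1^r,F)$ for any $F(\sigma_2,\ldots,\sigma_k)$. Since $r$ is arbitrary, the joint law of $k$ spins under $\tilde\omega$ factorizes asymptotically, in probability. By (\ref{cav}), it follows that
\begin{equation}\label{bp}
\tilde g_0=h_0+\sum_\ell u_\ell(\tilde g_{i_\ell})+o(1)
\end{equation}
in probability. For the same reason, adding site $0$ changes the magnetization of a uniformly chosen site by $o(1)$ in probability.

\begin{lemma}\label{l2}
The numbers $e_r=\Lim E(\tilde g_1-g_1^r)^2$ tend to zero as $r\to\infty$.
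\end{lemma}

{\em Proof.} Let $\pi_N$ be the empirical law of the $\tilde m_i$, and $X=Q(\pi_N)-Q^*$. By symmetry among sites, $EX_n^2$ in the large system equals $E(\tilde m_0^n-Q_n^*)(\tilde m_1^n-Q_n^*)+o(1)$. By the preceding remarks, in terms of the cavity system this is
$$
E\bigl[(Q_n(T\pi_N)-Q_n^*)X_n\bigr]+o(1).
$$
Summing with weights $\rho^{2n}/n$ and using (\ref{eta}), we get $\Lim E\|X\|_\rho^2\le\eta\Lim E\|X\|_\rho^2$. This quantity is finite, so it vanishes.

Next, $\tilde g_0-g_0^{r+1}$ is bounded in $L^4$. By (\ref{rec}) and (\ref{bp}), it differs by $o(1)$ in probability from $\sum_\ell[u_\ell(\tilde g_{i_\ell})-u_\ell(g^r_{i_\ell})]$. Given the cavity system, this is a compound Poisson sum, with variance at most $\lambda_2N^{-1}\sum_i(\tilde g_i-g_i^r)^2$ and mean
$$
\sum_{k\ \mathrm{odd}}\frac{\lambda_k}k\Bigl(Q_k(\pi_N)-\frac1N\sum_i\tanh^kg_i^r\Bigr).
$$
The neighborhoods of two sites are asymptotically independent Poisson Galton-Watson trees, so the empirical law of the $\tanh g_i^r$ is asymptotically $T^r\delta_0$. By (\ref{eta}), the mean is thus $O(\eta^r)+o(1)$. Therefore $e_{r+1}\le\eta e_r+C\eta^{2r}$, with $e_1<\infty$. \hfill$\Box$

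\medskip
{\em Proof of Proposition \ref{conc}.} Fix $\delta>0$. By the two lemmas, we can choose $r$, independently of $\Phi$, such that
\begin{equation}\label{choice}
\Lim E\,\tilde\omega\bigl((\tanh G_1^r-\tanh g_1^r)^2\bigr)<\delta .
\end{equation}
Call $i$ {\em tame} if every site within distance $r$ of $i$ has at most $R$ bonds. Choose $R\ge2$ so that each site is tame with probability at least $1-\delta/2$, and take
$$
\Phi=\sum_{i\ \mathrm{tame}}(\tanh G_i^r-\tanh g_i^r)^2 .
$$
Any site has at most $R^{r+1}$ tame sites within distance $r$. So a change in one spin, bond or field affects a bounded number of terms, and $\Phi$ is regular.

Take $p=\sqrt N$. There is $\gamma_0>0$ such that $E\tilde\omega(\Phi)\le\delta N$ for all $\gamma\in[0,\gamma_0]$, all large $N$ and all models in $\mathcal C$. Otherwise some admissible sequence would violate (\ref{choice}). Integrating in $\gamma$ and then removing $W$, we obtain
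$$
E\ln\omega(e^{\gamma_0\Phi})\le\gamma_0\delta N+4\bar J\sqrt N .
$$
The self-averaging bound applies to $\ln\omega(e^{\gamma_0\Phi})$ and to the number of tame sites. Hence, outside an event of probability $C/N$, we have $\ln\omega(e^{\gamma_0\Phi})\le2\gamma_0\delta N$ and at most $\delta N$ sites are not tame. In particular, $\omega(\Phi\ge4\delta N)\le e^{-2\gamma_0\delta N}$.

Two tame sites within distance $2r$ are joined by a path whose sites have at most $R$ bonds. So the tame sites can be split into at most $R^{2r+1}$ classes, with mutual distances greater than $2r$ in each class. Given the spins outside the balls $B_r(i)$ of one class, the $\sigma_i$ of that class are independent, with means $\tanh G_i^r$. By Hoeffding's inequality,
$$
\omega\Bigl(\Bigl|\sum_{i\ \mathrm{tame}}x_i(\sigma_i-\tanh G_i^r)\Bigr|\ge\delta N\Bigr)\le Ce^{-N/C}.
$$
Altogether, $|\sum_ix_i(\sigma_i-\tanh g_i^r)|\le(3\delta+2\sqrt\delta)N$ outside a set of $\omega$-measure $Ce^{-N/C}$. The $g_i^r$ do not depend on $\sigma$, so $\sum_ix_i\sigma_i$ is concentrated near its own mean. It remains to take $\delta$ small. \hfill$\Box$

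\section{Control of the weakly biased region}

\begin{theorem}\label{rate}
If $|\lambda_1|<1$ and $\lambda_2<1$, then
$$
A_N=F_{RS}(\pi^*)+O\Bigl(\frac1N\Bigr),\qquad
\med{(q_{1\ldots n}-Q_n^*)^2}=O\Bigl(\frac1N\Bigr)\quad\mbox{for every }n\ge1 .
$$
\end{theorem}

{\bf Remark} For symmetric $J$ and $h=0$, one has $\lambda_1=0$ and $\pi^*=\delta_0$. The statement then reduces to the annealing theorem and the multi-overlap bound of \cite{GT}.

\medskip
{\em Proof.} As in the cavity method of \cite{T}, we expand around the factorized state and absorb the cubic terms by an a priori estimate. There is no perturbation in this section. Let $\pi_N$ be the empirical law of the $m_i$, and set
$$
X=Q(\pi_N)-Q^*,\qquad Y_k=\frac1N\sum_ikm_i^{k-1}\dot\sigma_i,\qquad\dot q=\frac1N\sum_i\dot\sigma_i^{(1)}\dot\sigma_i^{(2)},
$$
$$
D_{ij}=\frac12\sum_ss\,\omega(\sigma_j|\sigma_i=s)=\frac{\omega(\dot\sigma_i\dot\sigma_j)}{1-m_i^2}.
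$$
We study the three bounded quantities
$$
a_0=E\|X\|_\rho^2,\qquad a_1=\med{\|Y\|_\rho^2},\qquad a_2=\frac1{N^2}\sum_{i,j}ED_{ij}^2\ \ge\ \med{\dot q^2}.
$$
A superscript $+$ refers to the system with $N+1$ sites. We claim that, for every $\eps>0$,
\begin{align}
a_2^+&\le(\eta+\eps)a_2+\eps a_1+C_\eps/N,\label{r2}\\
a_1^+&\le(\eta+\eps)a_1+Ca_2+C_\eps/N,\label{r1}\\
a_0^+&\le(\eta+\eps)a_0+C_\eps(a_1+a_2+1/N),\label{r0}
\end{align}
where $C$ does not depend on $\eps$.

{\em Two preliminary bounds.} Let $\zeta(\sigma)$ be the supremum of $|N^{-1}\sum_i\psi(m_i)\dot\sigma_i|$ over all $1$-Lipschitz $\psi:[-1,1]\to[-1,1]$. Apply Proposition \ref{conc} with $x=\dot\sigma^{(2)}/2$, and with $x_i=\psi(m_i)$ for $\psi$ in a finite net. This gives $\med{1\{|\dot q|+\zeta>\eps\}}\le C_\eps/N$. Hence, for any observable $0\le F\le C$,
\begin{equation}\label{absorb}
\med{(|\dot q|+\zeta)F}\le\eps\med F+C_\eps/N .
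\end{equation}
Next, fix $\tau$ with $1/\rho<\tau<1/\bar\theta$. If $\psi$ is analytic and bounded by $B$ on $|z|\le\tau$, Cauchy's estimates give
\begin{equation}\label{anal}
\Bigl|\frac1N\sum_i\psi(m_i)\dot\sigma_i\Bigr|\le B\sum_k\tau^{1-k}\frac{|Y_k|}k\le CB\|Y\|_\rho .
\end{equation}

{\em The cavity expansion.} Put
$$
c=\tanh\Bigl(h_0+\sum_\ell\tanh^{-1}(\theta_\ell m_{i_\ell})\Bigr),\qquad w_\ell^s=\frac{s\theta_\ell}{1+s\theta_\ell m_{i_\ell}} .
$$
Then $\omega^+(\sigma_0=s,\sigma)$ is proportional to $(1+sc)\,\omega(\sigma)\prod_\ell(1+w_\ell^s\dot\sigma_{i_\ell})$. Let $y$ be a further independent uniform site of the cavity system. Coincidences among $y$ and the $i_\ell$ are allowed. For $S\subset\{1,\ldots,\xi\}$, write $w_S^s=\prod_{\ell\in S}w_\ell^s$ and $\dot\sigma_S=\prod_{\ell\in S}\dot\sigma_{i_\ell}$. Define
$$
U_s=\sum_{|S|\ge2}w_S^s\,\omega(\dot\sigma_S),\qquad V_s=\sum_{S\ne\emptyset}w_S^s\,\omega(\dot\sigma_y\dot\sigma_S).
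$$
With the notation $\bar F=\frac12\sum_s(1+sc)F_s$, we have exactly
\begin{equation}\label{exact}
m_0^+=c+\frac{1-c^2}2\,\frac{U_+-U_-}{1+\bar U},\quad
m_y^+=m_y+\frac{\bar V}{1+\bar U},\quad
D_{0y}^+=\frac12\sum_s\frac{sV_s}{1+U_s}.
\end{equation}
Let $K$ denote any factor of the form $C^{\xi+1}$. Such factors are integrable and independent of the cavity system. Since $1+U_s=\omega(\prod_\ell(1+w_\ell^s\dot\sigma_{i_\ell}))$, all denominators in (\ref{exact}) are at least $1/K$. With $U=|U_+|+|U_-|$ and $V=|V_+|+|V_-|$, we have
\begin{equation}\label{UV}
EK(U^2+V^2)\le Ca_2,\qquad
EK\Bigl(U^2V^2+\sum_{|S|\ge2}\omega(\dot\sigma_y\dot\sigma_S)^2\Bigr)\le C\med{|\dot q|^3}.
\end{equation}
Indeed, the average of $\omega(\dot\sigma_{j_1}\cdots\dot\sigma_{j_k})^2$ over $k$ independent sites is $\Omega(\dot q^k)$, and $|\dot q|\le4$. This covers every term except the products $\omega(\dot\sigma_S)^2\omega(\dot\sigma_y\dot\sigma_{i_\ell})^2$ with $|S|\ge2$. For these, average first over a site with index in $S\setminus\{\ell\}$. The result is at most $K\Omega(|\dot q|)\Omega(\dot q^2)\le K\Omega(|\dot q|^3)$.

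{\em Proof of (\ref{r2}).} We have $a_2^+=E(D_{0y}^+)^2+O(1/N)$. By (\ref{exact}) and (\ref{UV}),
$$
D_{0y}^+=\sum_\ell\frac{\theta_\ell(1-m_{i_\ell}^2)}{1-\theta_\ell^2m_{i_\ell}^2}\,D_{i_\ell y}+\mathcal R,\qquad E\mathcal R^2\le C\med{|\dot q|^3}.
$$
Given the cavity system and $y$, the sum is compound Poisson. Its variance has expectation at most $\lambda_2a_2$. Its mean is $\omega(\dot\sigma_y\hat Y)$, where $\hat Y=\sum_{k\ \mathrm{odd}}\lambda_kY_k/k$ satisfies $|\hat Y|\le C\|Y\|_\rho$. The expected square of the mean is
$$
\med{\dot q\,\hat Y^{(1)}\hat Y^{(2)}}\le C\med{|\dot q|\,\|Y^{(1)}\|_\rho^2}.
$$
Now (\ref{r2}) follows from $(x+\mathcal R)^2\le(1+\eps)x^2+(1+1/\eps)\mathcal R^2$ and from (\ref{absorb}) with $\eps^2$ in place of $\eps$, after renaming $\eps$.

{\em Proof of (\ref{r1}).} By symmetry among sites,
$$
\med{Y_n^2}^+=n^2E\bigl[(m_0^+m_y^+)^{n-1}(1-(m_0^+)^2)D_{0y}^+\bigr]+O(n^2/N).
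$$
Replace $m_0^+$, $m_y^+$ and $1+U_s$ by $c$, $m_y$ and $1$. The error is at most $n^3EK(U+V)V\le Cn^3a_2$. After averaging over $y$, what remains is
\begin{equation}\label{FS}
E\sum_{S\ne\emptyset}F_S\,\omega(Y_n\dot\sigma_S),\qquad F_S=nc^{n-1}(1-c^2)\,\frac{w_S^+-w_S^-}2 .
\end{equation}
Regard $c$ and $F_S$ as functions of the variables $z_\ell=m_{i_\ell}$. For $S=\{\ell\}$ we have $F_S=\partial c^n/\partial z_\ell$. By (\ref{mecke}), these terms add up to $\med{Y_n(M\Lambda Y)_n}$, with $M=M(T\pi_N)$. By (\ref{eta}), their sum over $n$ with weights $\rho^{2n}/n$ is at most $\eta a_1$.

Now let $|S|\ge2$, say $1,2\in S$. When the other variables lie in $[-1,1]$, we have $c=\varphi_{c'}(\theta_1z_1)$ with $c'\in(-1,1)$. So $c$ is analytic and bounded by $1$ on $|z_1|\le\tau$. Also $\partial c/\partial z_2=(1-c^2)\theta_2/(1-\theta_2^2z_2^2)$. Hence $F_S$ and $\partial F_S/\partial z_2$ are bounded by $n^2K$ on that disc. In the expansion $F_S=\sum_kf_kz_1^{k-1}$, both $f_k$ and $\partial f_k/\partial z_2$ are then bounded by $n^2K\tau^{-k}$. The average of $F_S\dot\sigma_S$ over $i_1$ and $i_2$ is therefore bounded by
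$$
n^2K\zeta\sum_k\tau^{-k}|Y_k|/k\le n^2K\zeta\|Y\|_\rho .
$$
After the weighted sum over $n$, these terms contribute at most $C\med{\zeta\|Y\|_\rho^2}$, and (\ref{absorb}) gives (\ref{r1}).

{\em Proof of (\ref{r0}).} Up to $O(1/N)$, $a_0^+$ is the weighted sum of the expectations of $((m_0^+)^n-Q_n^*)((m_y^+)^n-Q_n^*)$. By (\ref{exact}), this product equals
$$
(c^n-Q_n^*)(m_y^n-Q_n^*)+(m_y^n-Q_n^*)\sum_{|S|\ge2}F_S\,\omega(\dot\sigma_S)+(c^n-Q_n^*)\,nm_y^{n-1}\bar V,
$$
with an error at most $n^2K(U^2+V^2)$, which contributes $Ca_2$. The first term has expectation $E[(Q_n(T\pi_N)-Q_n^*)X_n]$, and contributes at most $\eta a_0$. In the other two, expanded as sums over $S$, average over $y$ and apply (\ref{anal}) to one index of $S$. Their expectations are bounded by $Cn\med{|X_n|\,\|Y\|_\rho}$ and $C\med{|Y_n|\,\|Y\|_\rho}$. They contribute $C\sqrt{a_0a_1}+Ca_1$, and (\ref{r0}) follows.

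{\em Conclusion.} The cavity system belongs to $\mathcal C$ whenever the large system does. So (\ref{r2})--(\ref{r0}) also hold for the suprema over $\mathcal C$. The matrix of the recursion (\ref{r2})--(\ref{r1}) has spectral radius $\eta+\eps+\sqrt{C\eps}$, which is less than $1$ for small $\eps$. Iterating in $N$ gives $a_1,a_2\le C/N$, and then $a_0\le C/N$.

Expand $\omega(\sigma_i\sigma_j)^n$ around $m_im_j$, with a second order remainder. This gives, uniformly on $\mathcal C$,
\begin{equation}\label{qn}
\med{(q_{1\ldots n}-Q_n^*)^2}\le EX_n^2+\frac1n\med{Y_n^2}+n^2a_2\le\frac{Cn^2\rho^{-2n}}N .
\end{equation}

For the free energy we use the interpolation of Franz and Leone \cite{FL}. For $t\in[0,1]$, keep $\xi_{t\alpha N}$ bond factors $1+\theta\sigma_i\sigma_j$. Give each site, besides $e^{h_i\sigma_i}$, an independent number $\xi_{2\alpha(1-t)}$ of factors $1+\theta c\sigma_i$, where $c$ has law $\pi^*$. These models all lie in one class $\mathcal C$, and all have the same fixed point $\pi^*$. The $t$ derivative of $N^{-1}E\ln Z_N$ is
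$$
\alpha E\ln(1+\theta\,\omega(\sigma_i\sigma_j))-2\alpha E\ln(1+\theta c\,m_i),
$$
with uniform $i,j$. Expanding the logarithms and completing the squares, we find
$$
A_N=F_{RS}(\pi^*)+\sum_{n\ge1}\frac{(-1)^{n+1}\lambda_n}{2n}\int_0^1\med{(q_{1\ldots n}-Q_n^*)^2}_t\,dt .
$$
Since $|\lambda_n|\le2\alpha\bar\theta^n$ and $\bar\theta<\rho^2$, the series is $O(1/N)$ by (\ref{qn}). \hfill$\Box$

\section{The free energy for arbitrary bias}

We now drop the restriction on $\lambda_1$, so the cavity equation may have several solutions. For $\lambda_2\le1$, with $\pi_b$ from Proposition \ref{contr}, define
$$
m(b)=Q_1(\pi_b),\qquad P(b)=F_{RS}\bigl(\pi_b;\,b-\lambda_1m(b)\bigr)+\frac{\lambda_1}2m(b)^2,
$$
$$
\mathcal A(x)=\frac{\lambda_1}2x^2+\inf_{b\in\mathbb R}\bigl(P(b)-bx\bigr),\qquad-1\le x\le1 .
$$

\begin{theorem}\label{main}
Suppose that $\lambda_2\le1$. Then
\begin{equation}\label{max}
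\lim_{N\to\infty}A_N=\max_{|x|\le1}\mathcal A(x)=\max\{F_{RS}(\pi):T\pi=\pi\}.
\end{equation}
For every interval $I\subset[-1,1]$ of positive length,
\begin{equation}\label{ldp}
\frac1N\ln\sum_{\sigma:\ q_1\in I}e^{-H_N(\sigma)}\longrightarrow\sup_{x\in I}\mathcal A(x)\qquad\mbox{in probability.}
\end{equation}
If also $\lambda_1\le1$, then $T$ has only one fixed point.
\end{theorem}

{\bf Remark} For symmetric $J$ and $h=0$, the law $\delta_0$ is always a fixed point, while $\lim A_N<F_{RS}(\delta_0)$ if $\lambda_2>1$ \cite[Section 5]{GT}. So (\ref{max}) fails for these models as soon as $\lambda_2>1$.

\medskip
{\em Proof.} We cancel the bias by a Curie-Weiss term. Let
$$
P_N(b)=\frac1NE\ln\sum_\sigma\exp\Bigl(-H_N(\sigma)+Nbq_1-N\frac{\lambda_1}2q_1^2\Bigr).
$$
The first step is to show that
\begin{equation}\label{P}
P_N(b)\to P(b),\qquad P'(b)=m(b).
\end{equation}

Assume first that $\lambda_2<1$. Replace the Curie-Weiss term by $\xi_{\alpha_\eps N}$ additional random bonds, with factors $1+\theta_\eps\sigma_i\sigma_j$, where
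$$
\theta_\eps=-\eps\,\mathrm{sign}\,\lambda_1,\qquad\alpha_\eps=\frac{|\lambda_1|}{2\eps}.
$$
Call $P_N^\eps(b)$ the resulting value of $N^{-1}E\ln Z_N$. If the new bonds are switched on linearly while the Curie-Weiss term is switched off, the derivative is
$$
\alpha_\eps E\ln\bigl(1+\theta_\eps\omega(\sigma_i\sigma_j)\bigr)+\frac{\lambda_1}2\med{q_1^2}=O(\alpha_\eps\eps^2).
$$
Thus $|P_N^\eps(b)-P_N(b)|\le C\eps$, uniformly in $N$ and $b$.

Up to normalization, the new system is a Viana-Bray model with field $h+b$. Its first two coefficients are $0$ and $\lambda_2+|\lambda_1|\eps$, so Theorem \ref{rate} applies for small $\eps$. If $\pi_b^\eps$ is its fixed point, then $P_N^\eps(b)$ converges to the corresponding replica symmetric value, and $\partial_bP_N^\eps=\med{q_1}\to Q_1(\pi_b^\eps)$.

Now let $\eps\to0$. Uniformly in the law of the $c_\ell$, the sum of $\ln(1+s\theta_\eps c_\ell)$ over the new bonds at a site has mean $-s\lambda_1Q_1+O(\eps)$ and variance $O(\eps)$. Also, $-\alpha_\eps E\ln(1+\theta_\eps c_1c_2)=\lambda_1Q_1^2/2+O(\eps)$. So every limit point of $\pi_b^\eps$ solves (\ref{comp}), and equals $\pi_b$. The replica symmetric values therefore tend to $P(b)$. By dominated convergence, $P(b')-P(b)=\int_b^{b'}m$. Since $m$ is continuous, this proves (\ref{P}). The case $\lambda_2=1$ follows, because $P_N$ is Lipschitz in $\alpha$ uniformly in $N$, while $P$ and $m$ are continuous in $\alpha$.

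By self-averaging, the disorder dependent version of $P_N(b)$ converges to $P(b)$ in probability. It is $1$-Lipschitz in $b$. So every subsequence has a further subsequence along which, almost surely, convergence holds for all $b$. Let $P^*(x)=\sup_b(bx-P(b))$. Since $P(b)=|b|+O(1)$, this convex function is finite and continuous on $[-1,1]$, and infinite outside.

As $P$ is differentiable, the G\"artner-Ellis theorem \cite{DZ} gives a large deviation principle for $q_1$ in the compensated system at $b=0$, with rate $P^*+P(0)$. Varadhan's lemma then removes the Curie-Weiss term. Since $\mathcal A(x)=\lambda_1x^2/2-P^*(x)$, we obtain (\ref{ldp}). The case $I=[-1,1]$ and self-averaging give the first equality in (\ref{max}).

By uniqueness in (\ref{comp}), the fixed points of $T$ are exactly the laws $\pi_{\lambda_1x}$ with
\begin{equation}\label{mf}
x=m(\lambda_1x).
\end{equation}
For such $x$ we have $P'(\lambda_1x)=x$. By convexity, the infimum defining $\mathcal A(x)$ is attained at $b=\lambda_1x$, and so $\mathcal A(x)=F_{RS}(\pi_{\lambda_1x})$. Conversely, if $x$ maximizes $\mathcal A$, then $P^*(x')-P^*(x)\ge\lambda_1(x'^2-x^2)/2$ for all $x'$. Hence $\lambda_1x$ is a subgradient of $P^*$ at $x$, which is (\ref{mf}). This proves the second equality in (\ref{max}).

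Finally, $m$ is nondecreasing, so (\ref{mf}) has only one solution if $\lambda_1\le0$. For $0<\lambda_1\le1$, uniqueness is contained in Proposition \ref{contr}. \hfill$\Box$

\section{The ferromagnetic transition}

In zero field, Theorem \ref{main} confirms the predicted boundary between the paramagnetic and the ferromagnetic phases, up to the multicritical point $\lambda_1=\lambda_2=1$.

\begin{theorem}\label{ferro}
Let $h=0$ and $\lambda_2<1$.

(i) If $\lambda_1\le1$, then $\lim A_N=\ln2+\alpha E\ln\cosh J$ and $\med{q_1^2}\to0$.

(ii) If $\lambda_1>1$, then $\lim A_N>\ln2+\alpha E\ln\cosh J$ and $\liminf\med{q_1^2}>0$.

(iii) Suppose that $E\theta>E\theta^2$, and let $\alpha$ decrease to $1/(2E\theta)$. Then both $\liminf_N\med{q_1^2}$ and $\limsup_N\med{q_1^2}$ equal
$$
\frac{3(1-\lambda_2)}{1+2\lambda_2}\,(\lambda_1-1)\,(1+o(1)).
$$
\end{theorem}

{\em Proof.} We have $\pi_0=\delta_0$ and $\mathcal A(0)=F_{RS}(\delta_0)=\ln2+\alpha E\ln\cosh J$. By (\ref{ldp}), $q_1$ concentrates on the maximizers of $\mathcal A$, which solve (\ref{mf}). So (i) follows from uniqueness.

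For the rest we expand $m(b)$. Let $\tanh g$ have law $\pi_b$, and put $a=Eg$. By (\ref{comp}), the cumulant of $g$ of order $k\ge2$ is $2\alpha Eu(g)^k$, and
$$
a=b+2\alpha E[u(g)-\theta\tanh g].
$$
By continuity of $\pi_b$, $a\to0$ as $b\to0$. This limit and all estimates below are locally uniform in $\alpha$. Since $|u(g)|\le|\theta g|$, the relations between moments and cumulants give
$$
Eg^2\le\frac{a^2}{1-\lambda_2},\qquad Eg^4\le\lambda_2Eg^4+4|a|E|g|^3+Ca^4 .
$$
Hence $Eg^4\le Ca^4$. Taylor expansion now gives, with errors $O(a^4)$,
$$
a=b+\frac{\lambda_3}3Eg^3,\qquad m(b)=a-\frac13Eg^3,
$$
$$
\mathrm{Var}\,g=\frac{\lambda_2a^2}{1-\lambda_2},\qquad(1-\lambda_3)Eg^3=a^3+3a\,\mathrm{Var}\,g .
$$
Therefore
\begin{equation}\label{exp}
m(b)=b-\frac{1+2\lambda_2}{3(1-\lambda_2)}\,b^3+O(b^4).
\end{equation}
Since $P'=m$, it follows that $\mathcal A(m(b))-\mathcal A(0)=(\lambda_1-1)b^2/2+O(b^4)$. For $\lambda_1>1$ the origin is thus not a maximizer, which proves (ii).

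As $\lambda_1$ decreases to $1$, every limit point of the maximizers solves (\ref{mf}) at $\lambda_1=1$, and so is zero. Inserting (\ref{exp}) into (\ref{mf}) and dividing by $x\ne0$, we obtain (iii). \hfill$\Box$

\section{Outlook and conclusions}

The condition $\lambda_2\le1$ is enough for the replica symmetric formula, whatever the bias and the field. In this region the thermodynamics reduces to the scalar equation (\ref{mf}).

Two problems remain open here. In a field, or inside the ferromagnetic phase, replica symmetry is expected to persist beyond $\lambda_2=1$, up to a de Almeida-Thouless line. Our argument does not reach that line, because Lemma \ref{l1} bounds $|u'|$ by its maximum. Also, Theorem \ref{rate} gives the scale of the fluctuations but not their law. We have not extended the limit theorems of \cite{GT} for the multi-overlaps and the free energy to the present setting.

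\end{document}
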